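\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\hd}{\mathsf h}
\newcommand{\TV}{{\rm TV}}
\newcommand{\Var}{{\rm Var}}
\newenvironment{proof}[1][Proof]{\noindent{\sc #1. }}{\hfill$\Box$\par\medbreak}

\begin{document}

\title{Entropy doubling and the discrete central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition is given for the discrete entropic central limit theorem, with no lattice or moment assumptions. The partial sums of independent and identically distributed discrete random variables satisfy $H(S_{2n})-H(S_n)\to\frac12\log2$ if and only if the summands are lattice and are attracted to the normal law. This is derived from a nonasymptotic bound valid for every discrete random variable $Y$ of finite entropy. Up to absolute constants, the squared Hellinger distance from $Y$ to a quantised Gaussian is at most $H(Y+Y')-H(Y)-\frac12\log2$ plus $e^{-2H(Y)}$, where $Y'$ is an independent copy of $Y$. The linear dependence on the first term is optimal.
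\end{abstract}

\section{Introduction}

Let $S_n=X_1+\cdots+X_n$ be the partial sums of independent and identically distributed (i.i.d.) real random variables. For continuous summands with finite variance, Barron~\cite{barron} proved that the differential entropy of $S_n/\sqrt n$, if it is ever finite, tends to that of the limiting Gaussian.

For a discrete random variable $Y$ with mass function $p$, the relevant quantity is the entropy $H(Y)=-\sum_yp(y)\log p(y)$, in natural units. Call $Y$ {\em lattice} if it is supported on a progression $a+h\Z$, and call the largest such $h$ its {\em maximal span}. Gavalakis and Kontoyiannis~\cite{GK} gave an information-theoretic proof of the following form of the central limit theorem (CLT): if $X_1$ is lattice, with maximal span $h$ and finite variance $\sigma^2$, then
\begin{equation}\label{eq:GK}
\mathcal D_n:=\frac12\log(2\pi e\sigma^2)-\Big[H(S_n)-\log\frac{\sqrt n}{h}\Big]\to0 .
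\end{equation}
They also showed that $\mathcal D_n$ is, up to $O(n^{-1/2})$, the relative entropy between $S_n$ and a Gaussian quantised on the lattice of $S_n$.

Even the statement of (\ref{eq:GK}) needs a lattice and a variance. The purpose of this paper is to dispense with both, and to find exactly when an entropic CLT holds. In place of $\mathcal D_n$ we use the {\em doubling deficit},
\[
\Delta(Y)=H(Y+Y')-H(Y)-\tfrac12\log2,
\]
where $Y'$ is an independent copy of $Y$. It is defined whenever $H(Y)<\infty$.

Let $Z$ be standard normal, with density $\phi$ and distribution function $\Phi$. A {\em quantised Gaussian} is a random variable $a+h\lfloor\mu+\sigma Z\rfloor$ with $h,\sigma>0$. Write $\rho$ for the Hellinger distance, $\rho(p,q)^2=\int(\sqrt p-\sqrt q)^2$; distances between random variables always refer to their laws. Define
\[
\sigma(Y)=\frac{e^{H(Y)}}{\sqrt{2\pi e}},\qquad
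d(Y)=\inf_{a,\mu\in\R,\;h>0}\rho\big(Y,\;a+h\lfloor\mu+\sigma(Y)Z\rfloor\big).
\]
Here the width of the Gaussian is dictated by the entropy of $Y$. So, for large $H(Y)$, a small value of $d(Y)$ means that $Y$ is close to one and the same quantised Gaussian both in total variation and in entropy.

\begin{theorem}[Entropy convergence and its converse]\label{thm:iid}
Let $\{X_n\}$ be i.i.d.\ nonconstant discrete real random variables with finite entropy. The following are equivalent:
\begin{itemize}
\item[(a)] $H(S_{2n})-H(S_n)\to\frac12\log2$.
\item[(b)] $n[H(S_{n+1})-H(S_n)]\to\frac12$.
\item[(c)] $d(S_n)\to0$.
\item[(d)] $X_1$ is lattice, and $t\mapsto\E[X_1^2;|X_1|\le t]$ is slowly varying at infinity.
\end{itemize}
Under these conditions, if $h$ is the maximal span and $a_n\in\R$, $b_n>0$ are such that $(S_n-a_n)/b_n$ converges in law to $Z$, then:
\begin{equation}\label{eq:entropy}
\lim_{n\to\infty}\Big[H(S_n)-\log\frac{b_n}{h}\Big]=\frac12\log(2\pi e).
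\end{equation}
Moreover, unless $X_1$ is lattice with finite variance, $H(S_n)-\log\sqrt n\to+\infty$.
\end{theorem}

The choice $b_n=\sigma\sqrt n$ in (\ref{eq:entropy}) gives (\ref{eq:GK}), and the last assertion is the converse of (\ref{eq:GK}). The substantial implication is from (a) to (d): the numbers $H(S_n)$ alone reveal both the lattice and the Gaussian limit. It comes from our second result, in which the random variable need not be a sum at all.

\begin{theorem}[Nonasymptotic entropic CLT]\label{thm:main}
There are absolute constants $c,C>0$ such that every discrete real random variable $Y$ with finite entropy satisfies:
\begin{equation}\label{eq:main}
c\,d(Y)^2\le\Delta(Y)+Ce^{-2H(Y)} .
\end{equation}
\end{theorem}

In particular, (\ref{eq:main}) applies to sums of dependent or non-identically distributed terms. For i.i.d.\ sums, its last term is $O(1/n)$ by Theorem~\ref{thm:iid}. It also adds something under the original hypotheses of (\ref{eq:GK}). There $\Delta(S_n)=\mathcal D_n-\mathcal D_{2n}$, and summing gives
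\[
c\sum_{k=0}^\infty d(S_{2^kn})^2\le\mathcal D_n+O(1/n).
\]
Thus the squared distances are summable along dyadic times with only a second moment, however slowly $\mathcal D_n$ decays.

The exponent of $d(Y)$ in (\ref{eq:main}) cannot be lowered; an example is given at the end of the paper. Nor can $\rho^2$ be replaced by relative entropy. Indeed, if (d) holds with infinite variance, then $\Delta(S_n)\to0$, while the relative entropy of $S_n$ from every quantised Gaussian is infinite. The proof does not give numerical values for $c$ and $C$, and the term $e^{-2H(Y)}$ is not claimed to be optimal.

\medskip
\noindent{\bf Paper outline and proof ideas.}
Section~\ref{s:monotone} proves an identity for monotone functions of two Gaussians. It adapts Rioul's transport proof~\cite{rioul} of the entropy power inequality, and the point is that it uses order but not addition. In Section~\ref{s:local} the identity yields (\ref{eq:main}) in a special case, when $Y$ is integer-valued and already near a quantised Gaussian. In Section~\ref{s:general} we replace $Y$ and $Y+Y'$ by their normal scores and apply the identity in the limit. This shows that, when $\Delta(Y)$ is small, the typical values of $Y$ have nearly the smallest possible sumset, and therefore nearly fill an arithmetic progression. Both theorems are then deduced. The scheme of combining a local estimate with compactness is that of Bianchi and Egnell~\cite{BE}.

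\medskip
Entropy expansions for lattice sums were obtained from the local CLT by Takano~\cite{takano}, and convergence in R\'enyi divergence is treated by Fu and Li~\cite{FL}. Our proof of (\ref{eq:entropy}) from (d) also goes through the local CLT, and is routine. For non-lattice summands, lower bounds on $H(S_n)$ were given by Castellano and Sekatski~\cite{CS}. The last assertion of Theorem~\ref{thm:iid} uses a conditioning argument of the kind found there and in~\cite{GK}.

\medskip
\noindent{\bf Stability and the entropy power inequality.}
For densities, the idea of deriving the CLT from the entropy gained on doubling is due to Carlen and Soffer~\cite{CSo}. Quantitative versions were proved under a spectral gap in~\cite{BBN} and for log-concave densities in~\cite{CFP}. For discrete variables in torsion-free abelian groups, Tao~\cite{tao} proved that $\Delta(Y)\ge-o(1)$ as $H(Y)\to\infty$. This was recently extended to more summands by Liu~\cite{liu}, and to summands with different laws by Wang~\cite{wang}. Every countable torsion-free abelian group embeds in $\R$, so Theorem~\ref{thm:main} is a stability theorem for Tao's inequality in its full generality. Its closest predecessor is the stability bound of Gavalakis and Kontoyiannis~\cite{GK2}, which assumes that $Y$ is log-concave on $\Z$; see also~\cite{Zd} for stability in $\Z^d$.

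\section{Entropy, mutual information, and monotone maps}\label{s:monotone}

Unless stated otherwise, $c$ and $C$ are positive absolute constants whose values may change from line to line. Differential entropy is written $\hd$, and relative entropy $D(\cdot\|\cdot)$. We use the standard bounds
\[
\|P-Q\|_\TV\le\rho(P,Q),\qquad \rho(P,Q)^2\le\min\{2\|P-Q\|_\TV,\,D(P\|Q)\},\qquad \rho(Z,e^tZ)\le C|t|,
\]
and the fact that $\rho$ does not increase when the same map is applied to both arguments.

If $P$ is the law of a pair and $Q$ is the product of its marginals, the mutual information $I=D(P\|Q)$ is the mean of the {\em information density} $\log(dP/dQ)$. The negative part of the information density has mean at most 1. For i.i.d.\ $Y,Y'$,
\begin{equation}\label{eq:MI}
I(Y';Y+Y')=H(Y+Y')-H(Y),
\end{equation}
and the same holds with differential entropies when these are finite.

Let $T:\R\to\R$ be nondecreasing, not necessarily continuous, with pointwise derivative $T'$. Then $T(Z)$ has a density $f$ if and only if $T'>0$ a.e., and in that case,
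\begin{equation}\label{eq:cov}
f(T(z))\,T'(z)=\phi(z)\quad\mbox{a.e.}
\end{equation}
For one direction, differentiate the identity $\Prob(T(Z)\le T(z))=\Phi(z)$. For the other, recall that $T'=0$ a.e.\ on the preimage of a null set. We also use the fact that a function $F:\R^2\to\R$ that is nondecreasing in each variable is differentiable a.e.~\cite{CC}. Its partial derivatives are denoted $F_1,F_2$.

From now on, $Z'$ is an independent copy of $Z$, and
\[
U=\frac{Z+Z'}{\sqrt2},\qquad V=\frac{Z-Z'}{\sqrt2}.
\]
The real variables $u,v$ are related to $z,z'$ in the same way.

\begin{proposition}[Monotone information identity]\label{prop:id}
Let $F:\R^2\to\R$ be nondecreasing in each variable. Suppose that $W=F(Z,Z')$ has a density, and that $I(Z;W)$ and $I(Z';W)$ are finite. Then $F_1,F_2>0$ a.e.\ and, with the derivatives evaluated at $(Z,Z')$:
\[
\frac{I(Z;W)+I(Z';W)}2-\frac12\log2=I(V;W)+\E\log\frac{F_1+F_2}{2\sqrt{F_1F_2}} .
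\]
\end{proposition}

\begin{proof}
Let $g$ be the density of $W$. As $I(Z';W)<\infty$, the variable $F(Z,z')$ has a density for a.e.\ $z'$, so $F_1>0$ a.e. Likewise $F_2>0$ a.e. For a.e.\ fixed $v$, the function $F$ is nondecreasing in $u$, with derivative $(F_1+F_2)/\sqrt2>0$ a.e. By (\ref{eq:cov}), the information densities of $(Z',W)$, $(Z,W)$ and $(V,W)$ are therefore
\[
\imath_1=\log\frac{\phi(Z)}{F_1\,g(W)},\qquad
\imath_2=\log\frac{\phi(Z')}{F_2\,g(W)},\qquad
\imath_3=\log\frac{\sqrt2\,\phi(U)}{(F_1+F_2)\,g(W)} .
\]
Hence
\[
\frac{\imath_1+\imath_2}2-\frac12\log2=\imath_3+\log\frac{F_1+F_2}{2\sqrt{F_1F_2}}+\frac{U^2-V^2}4 .
\]
Each term on the right has integrable negative part, and the last has mean zero. Taking expectations gives the result.
\end{proof}

We will also need to know that bounded doubling and large entropy rule out large atoms.

\begin{lemma}\label{lem:atoms}
If $Y$ has mass function $p$, finite entropy, and $\Delta(Y)\le1$, then $H(Y)\max_yp(y)\le C$.
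\end{lemma}

\begin{proof}
Let $s=p*p$. The information densities $\log[p(Y)/s(Y+Y')]$ and $\log[p(Y')/s(Y+Y')]$ have means at most $C$ by (\ref{eq:MI}), hence $L^1$ norms at most $C$. Subtracting them and averaging over $Y'$ gives $\E|\log p(Y)+H(Y)|\le C$. So $p(y)H(Y)\le C-p(y)\log p(y)\le C+1$ for each $y$.
\end{proof}

\section{Near-Gaussian laws and uniform smoothing}\label{s:local}

The aim of this section is the following special case of Theorem~\ref{thm:main}.

\begin{theorem}[Near-Gaussian integer laws]\label{thm:local}
There are absolute constants $\epsilon_0,c,C>0$ such that (\ref{eq:main}) holds whenever $Y$ is integer-valued with finite entropy, $\Delta(Y)<\epsilon_0$, and $\|Y-\lfloor\mu+\sigma Z\rfloor\|_\TV<\epsilon_0$ for some $\mu\in\R$ and $\sigma>1/\epsilon_0$.
\end{theorem}

We add uniform noise to $Y$, prove an estimate for the resulting density, and then bound the cost of the smoothing.

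\begin{lemma}\label{lem:density}
There is an absolute $\epsilon_1>0$ with the following property. Let $X,X'$ be i.i.d.\ with a density $f$ that is bounded away from zero on compact sets. Suppose that $\hd(X)$ and $\hd(X+X')$ are finite, and that $X$ is within total variation distance $\epsilon_1$ of a Gaussian. Then there is a Gaussian $G$ with $\hd(G)=\hd(X)$ and
\[
\rho(X,G)^2\le C\delta,\qquad\mbox{where }\ \delta=\hd(X+X')-\hd(X)-\tfrac12\log2 .
\]
\end{lemma}

\begin{proof}
The statement is affine invariant, so assume $\|X-Z\|_\TV\le\epsilon_1$. Write $X=T(Z)$ and $X'=T(Z')$, where $T$ is an increasing, locally Lipschitz bijection of $\R$. As $\epsilon_1\to0$, the map $T$ tends to the identity locally uniformly, and $T'(Z)=\phi(Z)/f(X)\to1$ in probability, uniformly over the admissible $f$. Replace $T$ by $(T-T(0))/m$, where $m$ is a median of $T'(Z)$, and put
\[
\ell=\log T',\qquad\eta(z)=T(z)-z .
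\]
Then $\ell(Z)$ has median 0, $\eta(0)=0$, and $\eta$ is as small as we wish on any given compact set if $\epsilon_1$ is small enough.

Let $W=(X+X')/\sqrt2$. By (\ref{eq:MI}) and Proposition~\ref{prop:id},
\[
\delta=I(V;W)+\E\log\cosh\frac{\ell(Z)-\ell(Z')}2 .
\]
Since $\ell(Z')$ has median 0, it follows that
\begin{equation}\label{eq:two}
I(V;W)\le\delta,\qquad\E\min\{\ell(Z)^2,|\ell(Z)|\}\le C\delta .
\end{equation}
If $\delta=0$, then $T$ is the identity. As $\rho^2\le2$, we may therefore assume that $\delta$ is positive and small. For $B=\{z:|\ell(z)|>1/10\}$, (\ref{eq:two}) gives
\begin{equation}\label{eq:good}
\int_B\phi\le C\delta,\qquad\int_{B^c}\big(\ell^2+(\eta')^2\big)\phi\le C\delta .
\end{equation}
Let $r$ be the largest number such that
\begin{equation}\label{eq:r}
r\max_{|z|\le r}|\eta(z)|\le1\qquad\mbox{and}\qquad\theta:=\frac{r\delta}{\phi(r)}\le1 .
\end{equation}
Equality holds in at least one of these. We may take $r$ larger than any given absolute constant, by making $\epsilon_1$ and $\delta$ small. On $[-r,r]$ we have $c\phi(z)\le\phi(T(z))\le C\phi(z)$.

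\smallskip
{\em Step 1: the density $g$ of $W$ satisfies $g\ge c\phi$ on $[-r,r]$.}
Let $|w|\le r$, $x=w/\sqrt2$ and $J=[x-1,x+1]\subset[-r,r]$. The set $J\cap B$ has Lebesgue measure at most $C\delta/\phi(r)\le C/r$. So $T(J\setminus B)$ has measure at least $e^{-1/10}(2-C/r)$. It lies within $1/r$ of $J$, and hence meets $J$ in measure at least $3/2$. By (\ref{eq:cov}), $f\ge c\phi$ a.e.\ on this set. Both $x+y$ and $x-y$ belong to it for a set of $y\in[-1,1]$ of measure at least 1. Thus
\[
g(w)=\sqrt2\int f(x+y)f(x-y)\,dy\ge ce^{-x^2}\ge c\phi(w).
\]

{\em Step 2: the stretching on $B$.}
Let $B_r=B\cap[-r,r]$, and let $A$ be the image of $B_r\times[-1,1]$ under the bijection $(z,z')\mapsto(v,w)$, where $w=(T(z)+T(z'))/\sqrt2$. Let $P$ be the law of $(V,W)$ and $Q$ the product of its marginals. By (\ref{eq:two}) and (\ref{eq:good}),
\[
Q(A)\le2P(A)+2\rho(P,Q)^2\le C\delta .
\]
On $B_r\times[-1,1]$ we have $|u|\le(r+1)/\sqrt2$ and $|w-u|\le\sqrt2/r$, so $g(w)\ge c\phi(u)$ by Step~1. Changing variables, and using $\phi(u)\phi(v)=\phi(z)\phi(z')$,
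\[
Q(A)=\int_{B_r}\int_{-1}^1\phi(v)g(w)\frac{T'(z)+T'(z')}{\sqrt2}\,dz'\,dz\ge c\int_{B_r}T'\phi .
\]
Together with (\ref{eq:good}), this gives
\begin{equation}\label{eq:bad}
\int_{B_r}(1+T')\phi\le C\delta .
\end{equation}

{\em Step 3: the tails.}
On $[-r,r]$ write $\eta=\eta_1+\eta_2$, where $\eta_1(z)=\int_0^z\eta'\,\mathbb I_{B^c}$ and $\eta_2(z)=\int_0^z\eta'\,\mathbb I_{B_r}$. By Cauchy--Schwarz, (\ref{eq:good}) and (\ref{eq:bad}), on this interval,
\[
\eta_1^2\le C\delta\int_0^r\frac{dz}{\phi(z)}\le\frac{C\delta}{r\phi(r)},\qquad|\eta_2|\le\frac{C\delta}{\phi(r)} .
\]
So $r|\eta|\le C(\sqrt\theta+\theta)$ there, and whichever equality holds in (\ref{eq:r}), we get $\theta\ge c$. Consequently,
\begin{equation}\label{eq:tail}
\Prob(|Z|>r-1/r)\le C\phi(r)/r\le C\delta .
\end{equation}

{\em Step 4: the Hellinger distance.}
By (\ref{eq:cov}),
\[
\rho(X,Z)^2=\int\Big(\sqrt{\phi(z)}-\sqrt{\phi(T(z))T'(z)}\Big)^2dz .
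\]
The region $|z|>r$ contributes at most $C\delta$ by (\ref{eq:tail}), and so does $B_r$ by (\ref{eq:bad}). On the remaining set, the logarithm of $\phi(T)T'/\phi$ is $\ell-z\eta-\eta^2/2$, which is bounded. The integrand there is thus at most $C[\ell^2+(1+|z|)^2\eta^2]\phi$. Since $(1+|z|)|\eta|\le2$, considering which of $|\eta_1|,|\eta_2|$ is larger gives
\[
(1+|z|)^2\eta^2\le4(1+|z|)^2\eta_1^2+4(1+|z|)|\eta_2| .
\]
For Lipschitz $\xi$ with $\xi(0)=0$ we have the Hardy inequalities
\[
\int(1+|z|)|\xi|\phi\le C\int|\xi'|\phi,\qquad\int(1+|z|)^2\xi^2\phi\le C\int(\xi')^2\phi .
\]
The first holds for all locally Lipschitz $\xi$ vanishing at 0, by Fubini's theorem. The second follows by applying the first to $\xi^2$ and to $z\xi^2$, and using Cauchy--Schwarz. We apply them to $\eta_2$ and $\eta_1$, respectively. Then (\ref{eq:good}) and (\ref{eq:bad}) give $\rho(X,Z)^2\le C\delta$.

Finally, $t:=\hd(X)-\hd(Z)=\E\ell(Z)$ satisfies $|t|\le C\sqrt\delta$ by (\ref{eq:two}). So $G=e^tZ$ has the required properties.
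\end{proof}

For nonnegative integrable functions, or sequences, let $\tau(a,b)=\int(a-b)^2/(a+b)$. This is subadditive in the pair $(a,b)$, by convexity and homogeneity, and it is at most $\|a-b\|_1$. In the next lemma, what matters is that the exponent of $\epsilon$ exceeds 1.

\begin{lemma}\label{lem:shift}
Let $f$ be a density, $\epsilon=\rho(f,\phi)^2$ and $0<t\le1$. Then
\[
\tau\big(f*f,\;(f*f)(\cdot+t)\big)\le C(t^2+\epsilon^{3/2}).
\]
\end{lemma}

\begin{proof}
Write $\nabla a=a(\cdot+t)-a$ and $\tau(a)=\tau(a,a(\cdot+t))$. Split $f=a+b$, where $a=\min\{f,2\phi\}=(1+\xi)\phi$. Then $|\xi|\le1$, $\int\xi^2\phi\le C\epsilon$ and $\|b\|_1\le C\epsilon$. We have $f*f=a*a+b*(f+a)$, and
\[
\tau(b*(f+a))\le\|b\|_1\|\nabla(f+a)\|_1\le C\epsilon(t+\sqrt\epsilon)\le C(t^2+\epsilon^{3/2}).
\]
It remains to bound $\tau(a*a)$.

Let $\psi=\phi*\phi$, and let $k_x$ be the $N(x/2,1/2)$ density, which is that of $Z$ given $Z+Z'=x$. Since $\int k_x^2/\phi=Ce^{x^2/6}$, Cauchy--Schwarz gives
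\[
4\ge\frac{a*a(x)}{\psi(x)}\ge1-2\int|\xi|k_x\ge1-C\sqrt{\epsilon e^{x^2/6}} .
\]
So $a*a\ge\psi/2$ on a set $K=\{x:\epsilon e^{x^2/6}\le c\}$. Also $\int_{K^c}\psi\le C\epsilon^{3/2}$, because $\Prob(|Z+Z'|>x)\le e^{-x^2/4}$ for $x\ge0$. The points $x$ for which neither $x$ nor $x+t$ is in $K$ therefore contribute at most $C\epsilon^{3/2}$ to $\tau(a*a)$. At any other point, whichever of $x,x+t$ is nearer the origin lies in $K$. There the denominator in $\tau(a*a)$ is at least $\bar\psi/4$, where $\bar\psi=\psi+\psi(\cdot+t)$.

Now write $a*a=\phi*(\phi+2\xi\phi)+m$, with $m=(\xi\phi)*(\xi\phi)$, so that $|\nabla(a*a)|\le3|\nabla\phi|*\phi+|\nabla m|$. By Cauchy--Schwarz,
\[
\int\frac{(|\nabla\phi|*\phi)^2}{\bar\psi}\le\tau(\phi)\le Ct^2,
\]
while
\[
\int\frac{(\nabla m)^2}{\bar\psi}\le4\int\frac{m^2}\psi=4\,\E\Big[\E\big(\xi(Z)\xi(Z')\,\big|\,Z+Z'\big)^2\Big]\le C\epsilon^2 .
\]
As $\epsilon\le2$, the lemma follows.
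\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $Y$ gives positive mass to every integer. Otherwise, mix its law with that of $\lfloor Z\rfloor$ and let the weight of the latter tend to 0. Then $H$, $\Delta$ and $d$ all converge, because the entropy of a finite mixture differs from the average entropy of its components by at most the entropy of the weights.

Let $X=Y+\Theta$, with $\Theta$ independent and uniform on $[0,1)$, so that $\hd(X)=H(Y)$. Let $s$ be the mass function of $Y+Y'$, let $s^-=s(\cdot-1)$, and put $s_t=ts+(1-t)s^-$. The density $g$ of $X+X'$ is given by $g(k+t)=s_t(k)$ for $k\in\Z$ and $t\in[0,1]$. Bounding relative entropy by the $\chi^2$ divergence,
\begin{align*}
\hd(X+X')-H(Y+Y')&=\int_0^1\big[tD(s\|s_t)+(1-t)D(s^-\|s_t)\big]dt\\
&\le\int_0^1t(1-t)\sum_k\frac{(s(k)-s^-(k))^2}{s_t(k)}\,dt\;\le\;\tau(s,s^-).
\end{align*}
For $t\in[0,\frac12]$, the values $g(k+t+\frac12)$ and $g(k+t)$ differ by $\frac12(s(k)-s^-(k))$, and their sum is at most $2(s(k)+s^-(k))$. Hence $\tau(s,s^-)\le16\,\tau(g,g(\cdot+\frac12))$. Define $\delta$ as in Lemma~\ref{lem:density}. After rescaling, Lemma~\ref{lem:shift} shows that every Gaussian $G$ with $\Var(G)\ge1$ satisfies
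\begin{equation}\label{eq:smooth}
\delta\le\Delta(Y)+\frac{C}{\Var(G)}+C\rho(X,G)^3 .
\end{equation}

We use this twice. First take $G=\mu+\sigma Z$. Then $\|X-G\|_\TV\le C\epsilon_0$, so $\delta\le C\epsilon_0$. For small $\epsilon_0$, Lemma~\ref{lem:density} now provides a second Gaussian $G$, with variance $\sigma(Y)^2$ and $\rho(X,G)^2\le C\delta\le C\epsilon_0$. Here $\sigma(Y)\ge1$, since all atoms of $Y$ have mass at most $C\epsilon_0$. For this $G$, (\ref{eq:smooth}) gives
\[
c\rho(X,G)^2\le\Delta(Y)+Ce^{-2H(Y)}+C\rho(X,G)^3 .
\]
If $\epsilon_0$ is small enough, the last term is absorbed by the left-hand side. Finally, $d(Y)\le\rho(\lfloor X\rfloor,\lfloor G\rfloor)\le\rho(X,G)$.
\end{proof}

\section{Normal scores and arithmetic progressions}\label{s:general}

Both theorems are proved at the end of this section. What is still missing is a way to find a lattice when none is given. We use two results on a finite set $A\subset\R$.
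\begin{itemize}
\item {\em Shao's almost-all Balog--Szemer\'edi--Gowers theorem}~\cite{shao}. For all $K\ge1$ and $\epsilon>0$ there is $\gamma>0$ with the following property. If $|B|\le K|A|$, and $y+y'\in B$ for all but $\gamma|A|^2$ pairs in $A^2$, then there are $A_1,A_2\subset A$, each of size at least $(1-\epsilon)|A|$, with $|A_1+A_2|\le|B|+\epsilon|A|$.
\item {\em Freiman's $3k-4$ theorem}~\cite{freiman}, which holds in any torsion-free abelian group. If $|A+A|\le3|A|-4$, then $A$ lies in an arithmetic progression with at most $|A+A|-|A|+1$ terms.
\end{itemize}
Applying the second to $A_1\cap A_2$ gives the following statement about sequences of sets.
\begin{itemize}
\item[(F)] If $|A|\to\infty$, $|B|\le(2+o(1))|A|$, and $y+y'\in B$ for all but $o(|A|^2)$ pairs in $A^2$, then $A$ differs from a finite arithmetic progression in $o(|A|)$ elements.
\end{itemize}

\begin{proposition}[Recovering the lattice]\label{prop:qual}
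Let $Y_k$ be discrete real random variables with finite entropies, such that $H(Y_k)\to\infty$ and $\limsup\Delta(Y_k)\le0$. Then there are $a_k,\mu_k\in\R$, $h_k>0$ and $\sigma_k\to\infty$ with
\[
\big\|Y_k-(a_k+h_k\lfloor\mu_k+\sigma_kZ\rfloor)\big\|_\TV\to0 .
\]
\end{proposition}

\begin{proof}
We mostly suppress the index $k$. Let $p$ and $s$ be the mass functions of $Y$ and $S=Y+Y'$. By Lemma~\ref{lem:atoms}, $\max s\le\max p\to0$. Realise $Y=T_k(Z)$ and $Y'=T_k(Z')$ with $T_k$ nondecreasing, and define the {\em normal scores}
\[
\zeta(y)=\Phi^{-1}\big(\Prob(Y<y)+\tfrac12p(y)\big),\qquad
\omega(x)=\Phi^{-1}\big(\Prob(S<x)+\tfrac12s(x)\big).
\]
Then $\zeta(Y)\to Z$ and $\zeta(Y')\to Z'$ almost surely, and $\omega(S)$ converges in law to $N(0,1)$.

\smallskip
{\em Step 1: $\omega(S)\to U$ in probability.}
The functions $\omega(T_k(z)+T_k(z'))$ are nondecreasing in each variable. By Helly's selection argument, every subsequence has a further subsequence converging a.e.\ to a function $F$ of the same kind. The variable $W=F(Z,Z')$ is standard normal, so $F$ is finite a.e., and hence everywhere by monotonicity. Lower semicontinuity of mutual information under weak convergence, data processing and (\ref{eq:MI}) give
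\[
I(Z';W)\le\limsup I(Y';S)\le\tfrac12\log2,
\]
and the same bound holds for $I(Z;W)$. Proposition~\ref{prop:id} forces $I(V;W)=0$. So, for a.e.\ $v$, the nondecreasing map $u\mapsto F$ preserves the standard normal law, and must be the identity. Thus $W=U$ along every such subsequence.

\smallskip
{\em Step 2: the masses.}
The law of $(Z',U)$ has density $L(z',u)=\sqrt2\,\phi(\sqrt2u-z')/\phi(u)$ with respect to the product of its marginals, and $\E\log L(Z',U)=\frac12\log2$. Let $L_M$ be $L$ truncated to $[1/M,M]$, a bounded continuous function. Let $P_k$ be the law of $(Y',S)$, and let $Q_{k,M}$ be the probability mass function proportional to $p(y)s(x)L_M(\zeta(y),\omega(x))$. By Step~1,
\[
\limsup_{k\to\infty}D(P_k\|Q_{k,M})\le\tfrac12\log2-\E\log L_M(Z',U)+\log\E L_M(Z',Z).
\]
As $M\to\infty$, the limiting normalising constant $\E L_M(Z',Z)$ tends to 1, and the right-hand side tends to 0. By Pinsker's inequality, $dP_k/dQ_{k,M}$ is then close to 1 with high $P_k$-probability. Letting $k\to\infty$ and then $M\to\infty$, we obtain
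\[
\frac{p(Y)}{s(S)}\to L(Z',U)=\frac{\sqrt2\,\phi(Z)}{\phi(U)}\quad\mbox{in probability.}
\]
On the respective supports, put
\[
\alpha(y)=\frac{\phi(\zeta(y))}{p(y)},\qquad\beta(x)=\frac{\phi(\omega(x))}{\sqrt2\,s(x)} .
\]
We have shown that $\alpha(Y)/\beta(S)\to1$ in probability, and by symmetry $\alpha(Y')/\beta(S)\to1$. Hence $\alpha(Y)/\alpha(Y')\to1$. Let $\sigma=\sigma_k$ be a median of $\alpha(Y)$. Since $Y$ and $Y'$ are independent,
\[
\alpha(Y)/\sigma\to1\quad\mbox{and}\quad\beta(S)/\sigma\to1\quad\mbox{in probability.}
\]
Also $\sigma\to\infty$, because $\max p\to0$.

\smallskip
{\em Step 3: counting.}
Let $A^*=\{y:|\alpha(y)/\sigma-1|\le\epsilon_k\}$ and $B^*=\{x:|\beta(x)/\sigma-1|\le\epsilon_k\}$. Choose $\epsilon_k\to0$ so slowly that, with probability tending to 1,
\[
Y\in A^*,\qquad S\in B^*,\qquad|\sqrt2\,\omega(S)-\zeta(Y)-\zeta(Y')|\le\epsilon_k .
\]
Fix $R>0$. Uniformly over intervals $J\subset[-R,R]$, of length $|J|$,
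\begin{equation}\label{eq:count}
\#\{y\in A^*:\zeta(y)\in J\}=\E\Big[\frac{\alpha(Y)}{\phi(\zeta(Y))};\,Y\in A^*,\,\zeta(Y)\in J\Big]=\sigma(|J|+o(1)).
\end{equation}
The same computation applies to $B^*$ and $\omega$ on any bounded interval, with $\sqrt2\sigma$ in place of $\sigma$. So the sets
\[
A=\{y\in A^*:|\zeta(y)|\le R\},\qquad B=\{x\in B^*:\sqrt2\,|\omega(x)|\le2R+\epsilon_k\}
\]
satisfy $|A|\sim2R\sigma$ and $|B|\sim4R\sigma$. The event $\{Y,Y'\in A,\ S\notin B\}$ has probability $o(1)$, and each point of $A$ eventually has mass at least $\phi(R)/(2\sigma)$. Hence only $o(|A|^2)$ pairs in $A^2$ have their sum outside $B$.

By (F), $A$ differs in $o(\sigma)$ elements from a progression $\Pi=\{a+jh:0\le j\le m\}$ with $h>0$. Uniformly over $y=a+jh\in A\cap\Pi$, (\ref{eq:count}) gives
\[
j=\#\{y'\in A:y'<y\}+o(\sigma)=\sigma(\zeta(y)+R+o(1)),
\]
and therefore $p(y)\sim\phi(j/\sigma-R)/\sigma\sim\Prob(\lfloor\sigma R+\sigma Z\rfloor=j)$. Moreover, $\Prob(Y\in A\cap\Pi)\to\Prob(|Z|\le R)$. It follows that
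\[
\limsup_{k\to\infty}\big\|Y-(a+h\lfloor\sigma R+\sigma Z\rfloor)\big\|_\TV\le\Prob(|Z|>R).
\]
Letting $R$ grow slowly with $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem is false, there are random variables $Y=Y_k$ with
\begin{equation}\label{eq:contra}
\Delta(Y)<d(Y)^2/k-ke^{-2H(Y)} .
\end{equation}
Since $\Delta\ge-\frac12\log2$ and $d^2\le2$, Proposition~\ref{prop:qual} applies. Increasing affine maps do not change $H$, $\Delta$ or $d$, so we may take $a_k=0$ and $h_k=1$. Then $\theta:=\Prob(Y\notin\Z)\to0$.

Let $Y^{(0)}$ and $Y^{(1)}$ have the laws of $Y$ given $Y\in\Z$ and given $Y\notin\Z$, with entropies $H_0$ and $H_1$. Write $H_{\rm b}$ for the binary entropy function, and put $\kappa=H_{\rm b}(\theta)+\theta|H_1-H_0|$, with $\kappa=0$ if $\theta=0$. We have
\[
H(Y)=H_{\rm b}(\theta)+(1-\theta)H_0+\theta H_1,\qquad\mbox{so}\qquad|H(Y)-H_0|\le\kappa .
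\]
Now condition on whether $Y$ and $Y'$ are both non-integers. If they are not, then $Y+Y'$ is an integer exactly when both summands are. Adding an independent variable cannot decrease entropy, so
\begin{align*}
H(Y+Y')\ge{}&(1-\theta^2)H_{\rm b}\Big(\frac{2\theta}{1+\theta}\Big)+(1-\theta)^2\Big[H_0+\tfrac12\log2+\Delta(Y^{(0)})\Big]\\
&+2\theta(1-\theta)\max\{H_0,H_1\}+\theta^2H_1 .
\end{align*}
The first term is $(2+o(1))H_{\rm b}(\theta)$, and $\theta=o(H_{\rm b}(\theta))$. Subtracting $H(Y)+\frac12\log2$ gives, for large $k$,
\begin{equation}\label{eq:off}
\Delta(Y)\ge(1-\theta)^2\Delta(Y^{(0)})+\kappa/2 .
\end{equation}

In particular $\limsup\Delta(Y^{(0)})\le0$, so Theorem~\ref{thm:local} eventually applies to $Y^{(0)}$, and (\ref{eq:off}) yields
\[
\Delta(Y)\ge c\,d(Y^{(0)})^2+\kappa/2-Ce^{-2H_0}.
\]
The largest atom of $Y^{(0)}$ vanishes, so $H_0\to\infty$, and hence $\kappa\to0$. Therefore $e^{-2H_0}\le2e^{-2H(Y)}$ for large $k$, and
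\[
d(Y)\le\rho(Y,Y^{(0)})+d(Y^{(0)})+C|H(Y)-H_0|\le d(Y^{(0)})+C\sqrt\kappa .
\]
Thus $\Delta(Y)\ge c\,d(Y)^2-Ce^{-2H(Y)}$ for all large $k$, which contradicts (\ref{eq:contra}).
\end{proof}

For Theorem~\ref{thm:iid} we use the following classical facts~\cite[Chapters 2, 4 and 5]{IL}. A nondegenerate law admits constants with $(S_n-a_n)/b_n\to Z$ in law if and only if its truncated second moment is slowly varying. In that case $b_n$ is regularly varying with index $1/2$, and $\sup_n\E|S_n-a_n|/b_n<\infty$. If the law is also lattice with maximal span $h$, Gnedenko's local CLT states that the mass function $p_n$ of $S_n$ satisfies
\[
\frac{b_n}h\,p_n(x)-\phi\Big(\frac{x-a_n}{b_n}\Big)\to0,
\]
uniformly over $x$ in the lattice of $S_n$.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:iid}]
In this proof, constants may depend on the law of $X_1$.

\smallskip
{\em (d) implies (\ref{eq:entropy}).}
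By the local CLT, the variables $R_n=(b_n/h)p_n(S_n)$ are uniformly bounded and converge in law to $\phi(Z)$. For $t\ge1$, there are at most $C\sqrt t\,b_n/h$ lattice points within $\sqrt t\,b_n$ of $a_n$, so
\[
\Prob(R_n<1/t)\le\Prob(|S_n-a_n|>\sqrt t\,b_n)+C\sqrt t/t\le C/\sqrt t .
\]
Thus $\log R_n$ is uniformly integrable, and $H(S_n)-\log(b_n/h)=-\E\log R_n\to\frac12\log(2\pi e)$.

\smallskip
{\em The last assertion.}
Let $A$ be a finite set of at least two atoms of $X_1$, with $\Prob(X_1\in A)>1/2$. Fix $x_0\in A$, and let $\chi$ be a homomorphism from the group $G_A$ generated by $A-A$ onto $\Z$. Given $X_1\in A$, the variable $\chi(X_1-x_0)$ has maximal span 1 and some variance $v$. Condition on which summands lie in $A$, and on the values of the others. Except with exponentially small probability, at least $n/2$ summands lie in $A$. So the finite-variance case of (\ref{eq:entropy}) gives
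\[
\liminf_{n\to\infty}\big[H(S_n)-\log\sqrt n\big]\ge\tfrac12\log(\pi ev).
\]
In particular, $H(S_n)\to\infty$ in all cases.

If some $G_A$ has rank at least 2, then $v$ is a positive definite quadratic form in $\chi$, and there are infinitely many choices of $\chi$. So $v$ can be made arbitrarily large. Otherwise $G_A=h_A\Z$ and $v=\Var(X_1|X_1\in A)/h_A^2$. As $A$ increases to the set of all atoms, the numerator tends to $\Var(X_1)\in(0,\infty]$, and $h_A\to0$ unless $X_1$ is lattice. So $v$ is unbounded unless $X_1$ is lattice with finite variance.

\smallskip
{\em (d) implies (b).}
By (\ref{eq:entropy}) and regular variation, $H(S_{\lfloor\lambda n\rfloor})-H(S_n)\to\frac12\log\lambda$ for every $\lambda>0$. The increments $H(S_{n+1})-H(S_n)=I(X_1;S_{n+1})$ are nonincreasing, by data processing. So every limit point of $n[H(S_{n+1})-H(S_n)]$ is at least $\frac{\log\lambda}{2(\lambda-1)}$ for $\lambda>1$, and at most this quantity for $\lambda<1$. Let $\lambda\to1$.

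\smallskip
{\em (b) implies (a), and (a) implies (c).}
The first follows by summation, and the second from Theorem~\ref{thm:main} with $Y=S_n$.

\smallskip
{\em (c) implies (d).}
There are quantised Gaussians $G_n$, of width $\sigma(S_n)\to\infty$ and supported on progressions $L_n$ of span $h_n$, with $\|S_n-G_n\|_\TV\to0$. So an affine normalisation of $S_n$ converges in law to $Z$, and the truncated second moment is slowly varying. It remains to show that $X_1$ is lattice.

Let $x\neq x'$ be atoms of $X_1$. Condition on which summands lie in $\{x,x'\}$, and on the values of the others. Then $S_n$ is a translate of $x-x'$ times a binomial variable, whose number of trials tends to infinity in probability. Hence $\|(S_n+x)-(S_n+x')\|_\TV\to0$. Averaging over $x'$ gives $\|(S_n+x)-S_{n+1}\|_\TV\to0$, and so $\|(G_n+x)-G_{n+1}\|_\TV\to0$.

If two doubly infinite progressions are different, then one of them has no two consecutive points in their intersection. A quantised Gaussian of width $\sigma$ on that progression gives the intersection mass at most $\frac12+C/\sigma$. Therefore, for each atom $x$, we have $L_{n+1}=L_n+x$ for all large $n$. Using one atom shows that $h_n$ is eventually equal to a constant $h$. Using any two then shows that $x-x'\in h\Z$.
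\end{proof}

We end with the example showing that the exponent in (\ref{eq:main}) is optimal. Fix a nonzero continuous function $\xi$ supported on $[0,1]$ with $\int\xi\phi=0$. For small $t>0$, let $X$ have density $f=(1+t\xi)\phi$, and let $Y=\lfloor mX\rfloor$ with $m\to\infty$. We have $H(Y)\ge\hd(X)+\log m$ and $H(Y+Y')\le\frac12\log[2\pi e(2\Var(Y)+\frac1{12})]$. Hence
\[
\limsup_{m\to\infty}\Delta(Y)\le\tfrac12\log(2\pi e\Var(X))-\hd(X)\le D(f\|\phi)\le Ct^2 .
\]
The distribution function of $X$ agrees with $\Phi$ at 0 and 1, and differs from it by at least $ct$ somewhere in between. A Gaussian distribution function within a small $\epsilon$ of $\Phi$ at 0 and 1 is within $C\epsilon$ of it everywhere. So $X$ is at Kolmogorov distance at least $ct$ from every Gaussian, and $\liminf_{m\to\infty}d(Y)^2\ge ct^2$.

\end{document}
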